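\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Lem]{Remark}
\newcommand\ot{\otimes}
\newcommand\ol{\overline}
\newcommand\inv{^{-1}}
\newcommand\sw[1]{{}_{(#1)}}
\newcommand\so[1]{^{(#1)}}
\newcommand\som[1]{^{(-#1)}}
\newcommand\LMod[1]{{}_{#1}\mathcal M}
\newcommand\LModf[1]{{}_{#1}\mathcal M_f}
\newcommand\HMod{{}_H\mathcal M^H_H}
\newcommand\imp{\ensuremath{\Rightarrow}}
\renewcommand\epsilon\varepsilon
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\ev{ev}
\DeclareMathOperator\db{db}
\DeclareMathOperator\diag{diag}
\begin{document}
\title{Two criteria for quasi-Hopf algebras in infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 18M05, 19B99}
\keywords{Quasi-Hopf algebra, Hopf module, preantipode}
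\begin{abstract}
The finite-dimensional modules over an arbitrary quasibialgebra $H$ form a rigid category if and only if the finite dual of $H$ is a coquasi-Hopf algebra. If $H$ is finite over an affine central subalgebra, this is also equivalent to the structure theorem for Hopf modules. The structure theorem yields a quasiantipode if $H$ is finite-dimensional modulo its radical, but not in general. Over every field we construct a quasibialgebra, finite over its affine center, which satisfies the structure theorem, although its module category is not monoidally equivalent to that of any quasi-Hopf algebra. This settles a problem of Saracco.
\end{abstract}
\maketitle

\section{Introduction}
Let $H$ be a finite-dimensional quasibialgebra. Schauenburg \cite[Thm.~3.1]{Sch:TC} proved that each of two conditions is equivalent to the existence of a quasiantipode. The first is that the category $\LModf H$ of finite-dimensional left modules is rigid. The second is the structure theorem for Hopf modules of Hausser and Nill \cite{HN}, which says that a certain functor $\mathcal R\colon\LMod H\to\HMod$ is an equivalence. His proof needs finite dimension twice: to pass to the dual coquasibialgebra, and to apply the Krull--Schmidt theorem.

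One would like to know how much of this survives in infinite dimension. For coquasibialgebras the answer is known. The two conditions remain equivalent \cite{Sch:TC}, and they amount to the existence of a preantipode in the sense of Ardizzoni and Pavarin \cite{AP}. They do not imply that there is a coquasiantipode, because a comodule and its dual object can differ in dimension \cite[Sec.~4.5]{Sch:HAE}. For quasibialgebras the strongest results known to us are Saracco's. He showed that the structure theorem holds if and only if $H$ has a preantipode, and that it yields a quasiantipode in several cases, for instance if $H$ is commutative \cite{Sar:ST}. He also showed that it makes $\LModf H$ rigid, so that the finite dual $H^\circ$ has a preantipode \cite{Sar:CB}. Whether every quasibialgebra with a preantipode is a quasi-Hopf algebra was left open in \cite{Sar:ST}, where a negative answer is expected, and again in \cite{Sar:AP}. We are not aware of a later solution.

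The coquasibialgebra example is no guide here. We shall see in Section~\ref{sec:dual} that a finite-dimensional module over a quasibialgebra always has the same dimension as its dual object. It follows that the first criterion holds with no finiteness assumption, once it is stated for the finite dual: $\LModf H$ is rigid if and only if $H^\circ$ is a coquasi-Hopf algebra. In Theorem~\ref{main} we prove moreover that rigidity is equivalent to the structure theorem whenever $H$ is a finite module over an affine central subalgebra, and that the structure theorem yields a quasiantipode whenever $H$ is finite-dimensional modulo its Jacobson radical. For finite-dimensional $H$ these statements reduce to Schauenburg's theorem.

The remaining implication fails, already for algebras finite over an affine center. In Section~\ref{sec:ex} we construct, over any field, a quasibialgebra $H$ that is finite over the coordinate ring of $SL_4$ and satisfies both criteria, but has no quasiantipode. Changing the underlying functor does not help: Theorem~\ref{example} shows that $\LMod H$ is not monoidally equivalent to the module category of any quasi-Hopf algebra. The obstruction is a parity in the group $SK_1$ of the coordinate ring of $SL_2$. We obtain $H$ from a category of bimodules over an algebra in the module category of a Hopf algebra. This way of producing (co)quasibialgebras is due to Schauenburg \cite{Sch:Kac,Sch:HAE}; see also Li's partial duals \cite{Li}.

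All vector spaces are over an arbitrary field $k$. An algebra is called affine if it is finitely generated over $k$.

\section{Dual objects and their dimensions}\label{sec:dual}

In this section $H$ is a quasibialgebra of any dimension, with the conventions of \cite{Sch:TC}. We write $\Delta(h)=h\sw1\ot h\sw2$ and $H^+=\ker\epsilon$. The associator is $\phi=\phi\so1\ot\phi\so2\ot\phi\so3$, with inverse $\phi\som1\ot\phi\som2\ot\phi\som3$, and its action gives the associativity constraint $\Phi\colon(U\ot V)\ot W\to U\ot(V\ot W)$ of $\LMod H$. A quasiantipode is an anti-algebra endomorphism $S$, not assumed bijective, together with $\alpha,\beta\in H$ such that
\begin{align*}
S(h\sw1)\alpha h\sw2&=\epsilon(h)\alpha,& h\sw1\beta S(h\sw2)&=\epsilon(h)\beta,\\
\phi\so1\beta S(\phi\so2)\alpha\phi\so3&=1,& S(\phi\som1)\alpha\phi\som2\beta S(\phi\som3)&=1.
\end{align*}
A dual object of $V$ is an object $V^\vee$ with morphisms $\ev\colon V^\vee\ot V\to k$ and $\db\colon k\to V\ot V^\vee$ satisfying the two usual identities. A monoidal category is called rigid if every object has a dual object in this sense.

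\begin{Lem}\label{dim}
If $V\in\LModf H$ has a dual object $V^\vee$ in $\LMod H$, then $\dim V^\vee=\dim V$.
\end{Lem}
\begin{proof}
Choose $N$ such that $\phi$ and $\phi\inv$ are sums of $N$ decomposable tensors. Write $\db(1)=\sum_{i=1}^r x_i\ot y_i$ with $r$ minimal, so that the $x_i$ and the $y_i$ are linearly independent. The identities for a dual object say that
\begin{align*}
v&=\sum_i\phi\so1x_i\,\ev(\phi\so2y_i\ot\phi\so3v),\\
w&=\sum_i\ev(\phi\som1w\ot\phi\som2x_i)\,\phi\som3y_i
\end{align*}
for $v\in V$ and $w\in V^\vee$. Hence both $\dim V$ and $\dim V^\vee$ lie between $r$ and $Nr$. We may assume $V\ne0$, and get $N\inv\le\dim V^\vee/\dim V\le N$. The bound $N$ does not depend on $V$, and a tensor product of dual objects, taken in reverse order, is dual to the tensor product. Applying the estimate to the tensor powers of $V$ gives
$$N\inv\le(\dim V^\vee/\dim V)^n\le N$$
for all $n$.
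\end{proof}

The category $\HMod$ of Hopf modules consists of the right comodules over the coalgebra $H$ in the monoidal category of $H$-bimodules. The cofree Hopf module on a bimodule $X$ is $X\ot H$, with diagonal actions and the coaction $x\ot h\mapsto\phi\inv(x\ot h\sw1\ot h\sw2)\phi$. The functor $\mathcal R$ sends a left module $V$, equipped with the trivial right action, to $V\ot H$. It is exact and fully faithful. Its left adjoint is $M\mapsto\ol M=M/MH^+$, and the unit of the adjunction is $m\mapsto\ol{m\sw0}\ot m\sw1$; see \cite[Prop.~3.6]{Sch:HMD} and \cite{Sar:ST}.

As in \cite{Sch:TC}, we consider the cofree Hopf module on $H$ with its trivial left and regular right action. Its unit is
$$\eta\colon H\ot H\to P\ot H,\qquad g\ot h\mapsto\ol{g\phi\so1\ot h\sw1\phi\so2}\ot h\sw2\phi\so3,$$
where $P=(H\ot H)/(H\ot H)\Delta(H^+)$. The two tensor factors give commuting left actions of $H$ on $H\ot H$ and on $P$, which we call the first and the second action. The Hopf module structures use the second action, and $\eta$ is linear for the first as well. For a right module $L$ we always form $L\ot_HP$ with the first action, and make it a left module by the second. Tensoring $\eta$ with $L$ gives a left $H$-linear map
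$$\eta_L\colon L\ot H\to(L\ot_HP)\ot H$$
from a free module to a tensor product in $\LMod H$.

\begin{Lem}\label{dual}
Let $V\in\LModf H$, and let $U=V^*$ be the dual right module. Then $V$ has a dual object if and only if $\eta_U$ is bijective. In this case $V^\vee\cong U\ot_HP$, naturally in $V$.
\end{Lem}
\begin{proof}
Put $D=U\ot_HP=(U\ot H)/(U\ot H)\Delta(H^+)$. With dual bases $v_i$ and $v^i$, define the morphism $\db\colon k\to V\ot D$ by $\db(1)=\sum v_i\ot\ol{v^i\ot1}$. For left modules $X,Y$ consider
$$\Theta_{X,Y}\colon\Hom_H(D\ot X,Y)\to\Hom_H(X,V\ot Y),\qquad f\mapsto(V\ot f)\Phi(\db\ot X).$$
By the definition of $D$, the map $\Theta_{k,Y}$ is bijective. A dual object with its coevaluation has the same universal property. So if $V$ has a dual object, it is $D$, with coevaluation $\db$. As in any monoidal category, $\db$ is a coevaluation if and only if all $\Theta_{X,Y}$ are bijective; the evaluation is then $\Theta_{V,k}\inv(\mathrm{id}_V)$.

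Both sides of $\Theta_{X,Y}$ turn colimits in $X$ into limits, so it suffices to test $X=H$. We have
$$\Theta_{H,Y}(f)(1)=\sum\phi\so1v_i\ot f(\ol{v^i\ot\phi\so2}\ot\phi\so3)=\sum v_i\ot f\eta_U(v^i\ot1).$$
Thus, under $\Hom_H(H,V\ot Y)\cong\Hom_H(U\ot H,Y)$, the map $\Theta_{H,Y}$ is composition with $\eta_U$. It is bijective for all $Y$ if and only if $\eta_U$ is.
\end{proof}

The first assertion of the next lemma is due to Saracco \cite{Sar:ST}. We include a proof for convenience.

\begin{Lem}\label{eta}
The functor $\mathcal R$ is an equivalence if and only if $\eta$ is bijective. In this case $P$ is finitely generated projective for the first action.
\end{Lem}
\begin{proof}
If $\mathcal R$ is an equivalence, every unit is bijective. Conversely, let $\eta$ be bijective. The unit at the cofree Hopf module on a bimodule $X$ is $\eta_X$ followed by the action of $\phi\inv$, so it is bijective. Hence cofree Hopf modules lie in the essential image of $\mathcal R$. Every Hopf module is the kernel of a morphism between cofree ones, and $\mathcal R$ is exact and fully faithful. So $\mathcal R$ is an equivalence.

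Put $\tau=(H\ot\epsilon)\eta\inv\colon P\ot H\to H$; it is linear for the first action. Since $\eta\inv$ is colinear, $\eta\inv(z)=\tau(z\sw0)\ot z\sw1$. We take $z=p\ot1$ and apply $(P\ot\epsilon)\eta$, which is the quotient map $H\ot H\to P$. This gives
$$p=\tau\bigl((1\ot\phi\som1)p\ot\phi\som2\bigr)\cdot\ol{1\ot\phi\som3}$$
for all $p\in P$, with the dot denoting the first action. This is a finite dual basis for $P$.
\end{proof}

The finite dual $H^\circ$ is a coquasibialgebra, and its finite-dimensional right comodules form the monoidal category $\LModf H$. We shall use the following form of Majid's reconstruction theorem \cite{Maj}, see \cite{Sar:CB}: a coquasibialgebra is a coquasi-Hopf algebra if and only if its finite-dimensional comodules form a rigid category and there is a natural isomorphism of vector spaces $V^\vee\cong V^*$.

\begin{Prop}\label{findual}
The category $\LModf H$ is rigid if and only if $H^\circ$ is a coquasi-Hopf algebra.
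\end{Prop}
\begin{proof}
Let $\LModf H$ be rigid. By Lemma~\ref{dual}, it is enough to find a natural isomorphism $U\ot_HP\cong U$ for finite-dimensional right modules $U$. The functor $U\mapsto U\ot_HP$ on these modules is exact, because $\eta_U$ is a natural isomorphism. It preserves dimensions by Lemma~\ref{dim}.

Let $P^\circ$ be the largest locally finite submodule of the right module $P^*$, formed with the first action. Locally finite right $H$-modules are the same as left $H^\circ$-comodules, and
$$\Hom_H(U,P^\circ)\cong(U\ot_HP)^*,\qquad\Hom_H(U,H^\circ)\cong U^*.$$
Both functors are exact on finite-dimensional comodules, so $P^\circ$ and $H^\circ$ are injective comodules. Taking $U$ simple shows that their socles are isomorphic. An injective comodule is the injective hull of its socle. Hence $P^\circ\cong H^\circ$, which gives the required isomorphism.
\end{proof}

\section{The two criteria under finiteness conditions}\label{sec:main}

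We can now compare the conditions of \cite[Thm.~3.1]{Sch:TC} in infinite dimension. The Jacobson radical of $H$ is denoted by $J$.

\begin{Thm}\label{main}
For a quasibialgebra $H$ consider the following statements:
\begin{itemize}
\item[(1)] $H$ is a quasi-Hopf algebra.
\item[(1$^\circ$)] $H^\circ$ is a coquasi-Hopf algebra.
\item[(2)] $\LModf H$ is rigid.
\item[(3)] $\mathcal R\colon\LMod H\to\HMod$ is an equivalence.
\end{itemize}
One always has $(1)\Rightarrow(3)\Rightarrow(2)\Leftrightarrow(1^\circ)$. Moreover:
\begin{itemize}
\item[(a)] If $H$ is a finite module over an affine central subalgebra, then $(1^\circ)$, $(2)$ and $(3)$ are equivalent.
\item[(b)] If $H/J$ is finite-dimensional, then $(1)$ and $(3)$ are equivalent.
\end{itemize}
\end{Thm}
\begin{proof}
The implication (1)\imp(3) is the theorem of Hausser and Nill \cite{HN}; for a proof that does not assume $S$ bijective see \cite{Sar:ST}. The implication (3)\imp(2), known from \cite{Sar:CB}, follows from Lemmas~\ref{dim}, \ref{dual} and \ref{eta}. The equivalence of (2) and (1$^\circ$) is Proposition~\ref{findual}.

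For (a), assume (2), and let $H$ be finite over the affine central subalgebra $Z$. Then $H$ is noetherian. If $L$ is a finite-dimensional right module, then $\eta_L$ is bijective and $L\ot_HP$ is finite-dimensional. We have to show that $\eta$ is bijective.

Below, $L$ and $L'$ are finitely generated right $H$-modules, and $I$ runs through the ideals of finite codimension in $Z$. The action of $Z$ on $L$, together with the second action, makes $L\ot_HP$ a finitely generated $Z\ot Z$-module. By Krull's intersection theorem and the Nullstellensatz, a finitely generated module over an affine commutative algebra is separated by its finite-dimensional quotients. Therefore
\begin{equation}\label{sep}
\bigcap_ILI=0\qquad\text{and}\qquad\bigcap_II(L\ot_HP)=0,
\end{equation}
where $I$ acts through $L$ in both cases.

First, $\eta_L$ is injective. Indeed, $\eta_{L/LI}$ is injective for every $I$, so the kernel of $\eta_L$ lies in $\bigcap_I(LI\ot H)=0$.

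Next, $P$ is flat for the first action. Let $L'\subset L$, and let $z$ lie in the kernel of $L'\ot_HP\to L\ot_HP$. Given $I$, the Artin--Rees lemma provides $n$ with $L'\cap LI^n\subset L'I$. The inclusion $L'/(L'\cap LI^n)\to L/LI^n$ of finite-dimensional modules stays injective after tensoring with $P$, since $\eta$ is a natural isomorphism on such modules. So $z$ vanishes in $(L'/L'I)\ot_HP$, that is, $z\in I(L'\ot_HP)$. By \eqref{sep} we get $z=0$.

Let $C$ be the cokernel of $\eta$. It is a left module by the first action, and carries a commuting right action induced by multiplication in the last factor of $P\ot H$. Since $P\ot H$ is flat and all $\eta_L$ are injective, $C$ is a flat left module. Also $L\ot_HC=0$ if $L$ is finite-dimensional.

Suppose that $C\ne0$. As $H$ is noetherian, there is a cyclic right module $L$ such that $L\ot_HC\ne0$, while every proper quotient of $L$ has zero tensor product with $C$. Let $z\in Z$ with $Lz\ne0$. Then $(L/Lz)\ot_HC=0$, so $Lz\ot_HC\ne0$. Since $Lz$ is a quotient of $L$, the element $z$ acts injectively on $L$. Hence $O=Z/\operatorname{Ann}_Z(L)$ is a domain. By flatness of $C$, its nonzero elements act injectively on $L\ot_HC$.

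We apply generic freeness \cite[Thm.~14.4]{Eis} to the finitely generated $O\ot Z$-module $L\ot_HP$. It gives $0\ne s\in O$ such that $(L\ot_HP)_s$ is free over $O_s$. The rank is finite, since the fiber at a maximal ideal $\mathfrak m\not\ni s$ of $O$ is the finite-dimensional space $(L/L\mathfrak m)\ot_HP$. Now $X=(L\ot_HC)_s$ is a nonzero quotient of $(L\ot_HP)_s\ot H$. It is thus a nonzero finitely generated module over the affine algebra $O_s\ot Z$, with $Z$ acting from the right on $C$. So $X\ne\mathfrak MX$ for some maximal ideal $\mathfrak M$ of this algebra. The ideal $\mathfrak m=\mathfrak M\cap O$ has finite codimension, and $X/\mathfrak mX\ne0$ is a localization of $(L/L\mathfrak m)\ot_HC=0$. This contradiction shows that $\eta$ is bijective, and Lemma~\ref{eta} gives (3).

For (b), assume (3), and let $H/J$ be finite-dimensional. Every simple right module $U$ is finite-dimensional, and $\dim(U\ot_HP)=\dim U$ by Lemmas~\ref{dim} and \ref{dual}. Hence the semisimple modules $P/JP$ and $H/J$ are isomorphic. By Lemma~\ref{eta}, $P$ is finitely generated projective, so Nakayama's lemma gives $P\cong H$ for the first action. The proof of (3)\imp(1) in \cite[Thm.~3.1]{Sch:TC} constructs a quasiantipode from such an isomorphism and the inverse of $\eta$. It uses finite dimension only to obtain the isomorphism, so it applies here.
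\end{proof}

\begin{Rem}
The hypothesis in (a) cannot simply be dropped. Let $H$ be the bialgebra of the monoid $\langle a,b\mid ab=1\rangle$. Its finite-dimensional modules are those of the group $\mathbb Z$, so (2) holds. But $H$ is not a Hopf algebra, and so (3) fails by \cite{Sar:ST}.
\end{Rem}

\section{A quasibialgebra without quasiantipode}\label{sec:ex}

Let $R_n$ be the coordinate ring of $SL_n$. We write $x=(x_{ij})$ for the generic matrix in $SL_4(R_4)$, and $y=(y_{ij})$ for the one in $SL_2(R_2)$. In the following definitions $i,j\in\{1,2,3,4\}$ and $a,b\in\{1,2\}$.

Let $K$ be generated by the central subalgebra $R_4$, orthogonal idempotents $\pi_0,\pi_1$ with sum $1$, and elements $\xi_i$ with
$$\xi_i^2=0,\qquad\xi_i\xi_j=-\xi_j\xi_i,\qquad\xi_i\pi_0=\pi_1\xi_i.$$
Thus $K$-modules are $\mathbb Z/2$-graded, and the $\xi_i$ are odd. Put $\kappa=\pi_0-\pi_1$. Then $K$ is a Hopf algebra, in which $R_4$ and the algebra $k\pi_0\oplus k\pi_1$ of functions on $\mathbb Z/2$ are Hopf subalgebras, and
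$$\Delta(\xi_i)=\xi_i\ot1+\sum_j\kappa x_{ij}\ot\xi_j,\qquad\epsilon(\xi_i)=0,\qquad S(\xi_i)=-\kappa\sum_j(x\inv)_{ij}\xi_j.$$
It is the bosonization of the coordinate ring of the supergroup $k^{0|4}\rtimes SL_4$, written so as to make sense in characteristic two as well.

The exterior algebra $E=\Lambda(v_1,v_2)$ is a $K$-module algebra: it is graded by parity, $x_{ij}$ acts as $\delta_{ij}$, and $\xi_i$ acts as the odd derivation with $\xi_i(v_a)=\delta_{ia}$. Let $\mathcal C$ be the category of $E$-bimodules in $\LMod K$, with tensor product $\ot_E$. On an object of $\mathcal C$ define $\ell_a(m)=v_am$ and $r_a(m)=(\kappa m)v_a$. The bimodule axioms say exactly that these four operators are odd, commute with $R_4$, have square zero, anticommute with each other, and satisfy
\begin{equation}\label{rel}
\xi_i\ell_a+\ell_a\xi_i=\delta_{ia},\qquad\xi_ir_a+r_a\xi_i=x_{ia}.
\end{equation}
So $\mathcal C=\LMod B$, where $B$ is obtained from $K$ by adjoining $\ell_a$ and $r_a$ with these relations. The algebra $B$ is a finite module over $R_4$, which acts centrally.

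The elements $\ell_1,\ell_2,\xi_1,\xi_2$ satisfy the Clifford relations of a hyperbolic space, so they generate a copy of $M_4(k)$, in which $e=\xi_1\ell_1\xi_2\ell_2$ is a primitive idempotent. Consequently, for $M\in\mathcal C$,
\begin{equation}\label{free}
E\ot eM\to M,\quad c\ot m\mapsto cm,
\end{equation}
is bijective, and $e$ identifies $M/E^+M$ with $eM$, where $E^+=(v_1,v_2)$. The same Clifford relations hold for the $r_a$ and the elements $\sum_j(x\inv)_{aj}\xi_j$. Hence $M$ is also free as a right $E$-module.

\begin{Prop}\label{constr}
The algebra $H=eBe$ is a quasibialgebra such that $\omega\colon\mathcal C\ni M\mapsto eM\in\LMod H$ is a monoidal equivalence. It is finite over an affine central subalgebra, and satisfies conditions $(1^\circ)$, $(2)$ and $(3)$ of Theorem~\ref{main}.
\end{Prop}
\begin{proof}
Since $BeB=B$, the functor $\omega$ is an equivalence, and $H$ is finite over the image of $R_4$. By \eqref{free} we have $M\ot_EN\cong M\ot eN$ as left $E$-modules. So the natural map
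$$eM\ot eN\to e(M\ot_EN),\qquad m\ot n\mapsto e(m\ot n),$$
is bijective. Also $eE=k1$, and these identifications respect the unit constraints. Transporting the monoidal structure along $\omega$ therefore makes $H$ a quasibialgebra; see \cite{Dri} or \cite[Thm.~1]{ABM}.

As $K$ is a Hopf algebra, $\mathcal C$ has inner hom objects:
\begin{equation}\label{hom}
\Hom_{\mathcal C}(X\ot_EM,N)\cong\Hom_{\mathcal C}(X,\Hom_{-E}(M,N)).
\end{equation}
Here $\Hom_{-E}$ denotes the right $E$-linear maps, with $(hf)(m)=h\sw1f(S(h\sw2)m)$ and $(cfc')(m)=cf(c'm)$ for $h\in K$ and $c,c'\in E$. If $M$ is finite-dimensional, it is finitely generated free as a right $E$-module. Then the canonical morphism $M\ot_E\Hom_{-E}(M,E)\to\Hom_{-E}(M,M)$ is bijective, so $\Hom_{-E}(M,E)$ is a dual object of $M$. Since $\dim M=4\dim eM$, this proves (2). Theorem~\ref{main}(a) gives the rest.
\end{proof}

The defining relations show that the antipode of $K$ extends to an anti-algebra endomorphism $\sigma$ of $B$ with
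$$\sigma(\ell_a)=\kappa r_a,\qquad\sigma(r_a)=\kappa\ell_a.$$
For $q\in M_n(B)$ let $q^\sigma$ be the transpose of $\sigma(q)$.

\begin{Lem}\label{theta}
Suppose that $\mathcal C$ is $k$-linearly monoidally equivalent to $\LMod{H'}$ for a quasi-Hopf algebra $H'$, and let $\omega'$ be the resulting functor from $\mathcal C$ to vector spaces. Then $\omega'(Y)\cong qY^n$ for an idempotent $q\in M_n(B)$, and there is a natural isomorphism $\theta\colon qY^n\to q^\sigma Y^n$ for $Y\in\mathcal C$.
\end{Lem}
\begin{proof}
The regular module $H'$ corresponds to a finitely generated projective $B$-module $Q$, and $\omega'=\Hom_B(Q,-)$. This gives $q$.

We recall from \cite{Dri} that, for $Y\in\LMod{H'}$, the natural map
$$k\ot_{H'}(H'\ot Y)\to Y,\qquad\ol{h\ot m}\mapsto S(h)\alpha m,$$
is bijective, where $H'\ot Y$ has the diagonal action. To see that bijectivity of $S$ is not needed, put $p=\phi\som1\ot\phi\som2\beta S(\phi\som3)$. Then $m\mapsto\ol{p(1\ot m)}$ is a right inverse by the last quasiantipode axiom. Quasi-coassociativity and the pentagon identity give, respectively,
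$$\Delta(h\sw1)p(1\ot S(h\sw2))=p(h\ot1),\qquad\Delta(\phi\so1)p(1\ot S(\phi\so2)\alpha\phi\so3)=1\ot1.$$
Thus $\ol{p(1\ot S(h)\alpha m)}=\ol{p(h\ot\alpha m)}=\ol{h\ot m}$, and we have a left inverse too.

A vector space $T$, as a trivial $H'$-module, corresponds to $T\ot E\in\mathcal C$. By the above and \eqref{hom},
$$\Hom_k(\omega'Y,T)\cong\Hom_{\mathcal C}(Q\ot_EY,T\ot E)\cong\omega'(\Hom_{-E}(Y,T\ot E)),$$
naturally in $Y\in\mathcal C$ and $T$. Let $\lambda\colon E\to k$ be the coefficient of $v_1v_2$. It is a $K$-linear Frobenius form with $\lambda(v_ac)=-\lambda(cv_a)$. So $f\mapsto f'=(T\ot\lambda)f$ identifies $\Hom_{-E}(Y,T\ot E)$ with $\Hom_k(Y,T)$, and
$$(hf)'=f'\circ S(h),\qquad(\ell_af)'=-f'\circ r_a\kappa,\qquad(r_af)'=f'\circ\kappa\ell_a$$
for $h\in K$. In other words, $B$ acts on $\Hom_k(Y,T)$ through $\sigma$. We conclude that $\Hom_k(qY^n,T)\cong\Hom_k(q^\sigma Y^n,T)$, and the Yoneda lemma provides $\theta$.
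\end{proof}

Let $A$ be a commutative algebra. By a \emph{family} over $A$ we mean an $A\ot B$-module that is finitely generated projective over $A$. A \emph{pairing} of families is an $A$-bilinear map $X\times Y\to A$ with $\langle zm,m'\rangle=\langle m,\sigma(z)m'\rangle$ for all $z\in B$.

In the situation of Lemma~\ref{theta}, $\omega'(X)=qX^n$ is a finitely generated projective $A$-module whose formation commutes with base change. A pairing induces a form
\begin{equation}\label{form}
\omega'(X)\times\omega'(Y)\to A,\qquad(m,m')\mapsto\sum_{s=1}^n\langle m_s,\theta(m')_s\rangle.
\end{equation}
Since $\theta$ is natural, this form is $A$-bilinear, and its construction is compatible with base change, subobjects, quotients and direct sums. It is perfect if the pairing is, because $q^\sigma$ is the adjoint of $q$.

For $g\in SL_4(A)$ we define a family $M_g=A\ot\Lambda(v_1,\dots,v_4)$. It is graded by parity, $x_{ij}$ acts as $g_{ij}$, and $\xi_i$ acts as the odd derivation with $\xi_i(v_j)=\delta_{ij}$. The operators $\ell_a$ and $r_a$ are left multiplication by $v_a$ and by $gv_a=\sum_ig_{ia}v_i$. The relations \eqref{rel} clearly hold. We extend $g$ to an automorphism of the exterior algebra, and write $\int$ for the coefficient of $v_1v_2v_3v_4$.

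\begin{Lem}\label{pair}
The formula $\langle m,m'\rangle=\int(gm)m'$ defines a perfect pairing $M_{g\inv}\times M_g\to A$.
\end{Lem}
\begin{proof}
The form is perfect, and it satisfies the required identity for $\pi_0$, $\pi_1$ and the $x_{ij}$. Since $\int$ vanishes on odd elements and on the image of each $\xi_j$, we have
$$\int vmm'=\int m\,\kappa(vm'),\qquad\int\xi_j(m)m'=-\int m\,\kappa\xi_j(m')$$
for $v$ of degree one. The first formula gives the identity for $\ell_a$ and $r_a$, because $g(v_am)=(gv_a)(gm)$ and $g((g\inv v_a)m)=v_a(gm)$. The second gives it for $\xi_i$, because $g\circ\xi_i=\sum_j(g\inv)_{ij}\,\xi_j\circ g$.
\end{proof}

We need three facts from algebraic $K$-theory. The first two are well known; see Suslin \cite{Sus} and Levine \cite{Lev} for the $K$-theory of $SL_n$. We derive them from Quillen's localization and fundamental theorems for regular rings \cite{Qui}. For an invertible matrix $t$ over $R_2$, let $[t]$ be its class in $K_1(R_2)/R_2^\times\cong SK_1(R_2)$, written additively. For a matrix $u$ over $R_4$ and $g\in SL_4(A)$, let $u(g)$ be the image of $u$ under $x\mapsto g$.

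\begin{Lem}\label{kth}\leavevmode
\begin{enumerate}
\item Finitely generated projective $R_n$-modules are stably free.
\item The group $SK_1(R_2)$ is infinite cyclic, generated by $[y]$.
\item If $u$ is an invertible matrix over $R_4$, then $[u(\diag(y,y))]\in2\,SK_1(R_2)$.
\end{enumerate}
\end{Lem}
\begin{proof}
The variety $GL_n$ is open in an affine space, so its $K_0$ is $\mathbb Z$. Since $SL_n$ is a retract of this variety, (1) follows.

For (2) put $c=y_{21}$. We have $R_2/(c)=k[y_{22}^{\pm1},y_{12}]$ and $R_2[c\inv]=k[c^{\pm1},y_{11},y_{22}]$, and for both rings $K_1$ is the group of units. In the localization sequence
$$K_2(R_2[c\inv])\to K_1(R_2/(c))\to K_1(R_2)\to K_1(R_2[c\inv])$$
the last map therefore has kernel $SK_1(R_2)$. The first group is generated by $K_2(k)$ and the symbols $\{\mu,c\}$ with $\mu\in k^\times$, so the first map has image $k^\times$. Hence $SK_1(R_2)$ is infinite cyclic, generated by the image of $y_{22}$. Now $R_2/(c)$ is the cokernel of $\diag(1,c)$, and
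$$y\diag(1,c)=\diag(1,c)\,y'\qquad\text{with}\qquad y'=\begin{pmatrix}y_{11}&y_{12}c\\1&y_{22}\end{pmatrix}.$$
This automorphism of the resolution induces multiplication by $y_{22}$ on the cokernel, so the generator is $[y]-[y']$. Finally $[y']=0$, as $y'$ has determinant $1$ and an entry $1$.

For (3), Whitehead's lemma shows that $\diag(y\inv,y)$ is a product of elementary matrices. So there is $\gamma\in SL_4(R_2[T])$ with $\gamma(0)=\diag(y^2,1)$ and $\gamma(1)=\diag(y,y)$. Since $K_1(R_2[T])=K_1(R_2)$, the two specializations of $u(\gamma)$ have the same class. By (2) we can write $[u(\diag(y,1))]=d[y]$ with $d\in\mathbb Z$. Applying the endomorphism $y\mapsto y^2$ of $R_2$, we find
$$[u(\diag(y,y))]=[u(\diag(y^2,1))]=d[y^2]=2d[y].\qedhere$$
\end{proof}

\begin{Thm}\label{example}
Over every field there is a quasibialgebra $H$, finite over an affine central subalgebra, such that $\LModf H$ is rigid and $\mathcal R$ is an equivalence, but $\LMod H$ is not $k$-linearly monoidally equivalent to the module category of any quasi-Hopf algebra. In particular, $H$ has a preantipode and no quasiantipode.
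\end{Thm}
\begin{proof}
Take $H$ as in Proposition~\ref{constr}. It has a preantipode by \cite{Sar:ST}. Suppose that there is a quasi-Hopf algebra $H'$ as in Lemma~\ref{theta}. We shall compute the class of a Gram matrix of the form \eqref{form} in two ways.

By Lemma~\ref{kth}(1), the module $\omega'(M_x)\oplus R_4^d$ is free for some $d$. Fix a basis. By base change, it gives a basis of $F_g=\omega'(M_g)\oplus A^d$ for every $A$ and every $g\in SL_4(A)$. Lemma~\ref{pair} and \eqref{form}, together with the standard form on $A^d$, define a perfect form $F_{g\inv}\times F_g\to A$. Its Gram matrix is $u(g)$ for a single invertible matrix $u$ over $R_4$.

From now on let $A=R_2$ and $g=\diag(y,y)$. Write $M_g=A\ot E\ot E'$, where $E'=\Lambda(v_3,v_4)$ has homogeneous components $E'_0,E'_1,E'_2$ of dimensions $1,2,1$. The operators $\xi_3,\xi_4$ lower the $E'$-degree, and the other generators of $B$ preserve it. So the elements of $E'$-degree at most $i$ form a subfamily $M_g^{\le i}$, and
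$$M_g^{\le i}/M_g^{\le i-1}=L_y^i\ot E'_i.$$
Here $L^i_y$ is the family $A\ot E$ with parity shifted by $i$, on which $\xi_3,\xi_4$ act as zero, and $E_i'$ is only a multiplicity space.

We claim that $\omega'(L_y^i)$ is free of rank one. The fiber $X$ of $L^i_y$ at $y=1$ has $\dim\omega(X)=1$. By Proposition~\ref{constr} and Lemma~\ref{dim} it has a dual object with $\dim\omega(X^\vee)=1$. The evaluation $X^\vee\ot_EX\to E$ is nonzero, hence an isomorphism. Thus $\dim\omega'(X^\vee)\dim\omega'(X)=1$. So $\omega'(L^i_y)$ has rank one, and being stably free, it is free.

Choose generators of these three modules, tensor them with the monomial bases of the $E_i'$, and lift the results to $\omega'(M_g^{\le i})$. Together with the standard basis of $A^d$ this gives a second basis of $F_g$; let $t$ be the transition matrix. Base change along the automorphism $\iota\colon y\mapsto y\inv$ of $A$ gives a second basis of $F_{g\inv}$, with transition matrix $\iota(t)$. In these bases the Gram matrix is
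$$\Gamma=\iota(t)^{\mathsf T}u(g)\,t.$$
Both $\iota$ and transposition induce automorphisms of the infinite cyclic group $SK_1(R_2)$, so $[\iota(t)^{\mathsf T}]=\pm[t]$. By Lemma~\ref{kth}(3) it follows that
\begin{equation}\label{even}
[\Gamma]\in2\,SK_1(R_2).
\end{equation}

On the other hand, the pairing of Lemma~\ref{pair} vanishes on $M_{g\inv}^{\le i}\times M_g^{\le j}$ if $i+j<2$. On the quotients of degrees $i$ and $2-i$ it induces
$$\langle l\ot z,l'\ot z'\rangle=(-1)^{i\deg l'}\lambda((yl)l')\cdot\lambda'((yz)z'),$$
where $\lambda$ and $\lambda'$ are the coefficients of $v_1v_2$ and $v_3v_4$. This is the product of a perfect form on $L^i_{y\inv}\times L_y^{2-i}$ and a perfect form on the multiplicity spaces. The first factor is itself a pairing of families, as one sees by fixing $z,z'\in A\ot E'$ with $\lambda'((yz)z')=1$. It therefore contributes a unit of $A$ under \eqref{form}. The second factor is unchanged by \eqref{form}. Its Gram matrix is $1$ for $i=0,2$, and $y^{\mathsf T}w$ for $i=1$, where $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

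Hence, after a permutation of its columns, $\Gamma$ is block triangular. Its diagonal blocks are two units, a unit multiple of $y^{\mathsf T}w$, and the identity matrix of size $d$. Units and matrices over $k$ have class zero, so
$$[\Gamma]=[y^{\mathsf T}]=\pm[y].$$
By Lemma~\ref{kth}(2) this is a generator of $SK_1(R_2)\cong\mathbb Z$, contradicting \eqref{even}.
\end{proof}

\begin{Rem}\leavevmode
\begin{enumerate}
\item The example does not depend on our use of one-sided duals. The antipode of $K$ is bijective, and the objects of $\mathcal C$ are free left $E$-modules. So the mirror image of the proof of Proposition~\ref{constr} provides dual objects on the other side, and $H^{\mathrm{cop}}$ satisfies the structure theorem as well.
\item By Theorem~\ref{main}, the finite dual of our example is a coquasi-Hopf algebra. Thus a quasiantipode need not exist even if $H$ is finite over an affine center and $H^\circ$ has a coquasiantipode.
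\end{enumerate}
\end{Rem}

\end{document}
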